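\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}

\newcommand\Mod{\operatorname{Mod}}
\newcommand\op{\operatorname{op}}
\newcommand\Id{\operatorname{Id}}
\newcommand\id{\operatorname{id}}
\newcommand\Ho{\operatorname{Ho}}
\newcommand\colim{\operatorname{colim}}
\newcommand\cc{\mathcal{C}}
\newcommand\cd{\mathcal{D}}
\newcommand\ch{\mathcal{H}}
\newcommand\cm{\mathcal{M}}
\newcommand\ct{\mathcal{T}}
\newcommand\cv{\mathcal{V}}


\begin{document}
\title[Rigidification via the nerve]
{Rigidification of homotopy models via the nerve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
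Rosick\'y extended the rigidification theorem of Badzioch and Bergner to weighted limit theories over a monoidal model category. We give a simpler
proof of his theorem, in which the reflection of a homotopy model into strict models is induced by a single weak equivalence of weights. We also show
that, for sketches, rigidification of all homotopy models does not imply a Quillen equivalence.
\end{abstract}

\maketitle

\section{Introduction}
By theorems of Badzioch \cite{Ba} and Bergner \cite{Be}, strict and homotopy simplicial algebras of an algebraic theory form Quillen equivalent
model categories. Rosick\'y \cite{R} 3.3 proved the same for models of a $\cv$-category $\ct$ with $\Phi$-weighted limits, provided that cofibrant
weights can be built, up to weak equivalence, from $\Phi$ by homotopy invariant $\Phi$-flat colimits. Decompositions of this kind are due to
Vok\v{r}\'inek \cite{V} for simplicial sets and to Bourke \cite{Bo} for categories. Our purpose is to give a simpler proof of Rosick\'y's theorem
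under the same hypotheses (see \ref{main}). The argument also covers its variant \cite{R} 3.4 (see \ref{finite}).

The proof in \cite{R} shows that the unit $\eta_A$ of the reflection into strict models is a local equivalence by following the construction
of $A$ one colimit at a time. Lurie \cite{L} 5.5.9.2 has a similar strategy for simplicial algebras. Each step has to be controlled in the localized
model category. In \cite{R} this takes a lemma on weighted colimits of local equivalences, an enriched cofibrant replacement functor,
the compatibility of the localization with the enrichment, and a comparison of the units at a colimit and at its cofibrantly weighted replacement.

We use none of these. Instead, we assemble the morphisms $A\{W,\Id_\ct\}\to\{W,A\}$, $W\in\Phi$, into one morphism of weights $\tau_A:LA\to NA$,
whose codomain is the nerve of $A$. If $A$ is a cofibrant homotopy model, then $\tau_A$ is a cofibrant replacement of $NA$. If $NA$ is $\Phi$-flat, then
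$$
\eta_A\cong\tau_A\ast K
$$
for a fixed diagram $K$ of representables. So $\eta_A$ is an objectwise weak equivalence \emph{by the definition} of a homotopy invariant weight,
once we know that $NA$ is such a weight. The hypothesis on $\Phi$ supplies this, simply because functors preserving $\Phi$-limits and weak
equivalences compose. Local equivalences appear only in the final, formal, passage to a Quillen equivalence.

We take from \cite{R} the description of $\eta_W$ for $W\in\Phi$, the closure of models under flat colimits and the use of Hovey's criterion.
Writing a presheaf as a colimit weighted by its flat nerve is familiar from the theory of sound classes of weights (see \cite{K}, \cite{KS}
and, for the closest statement, Tendas \cite{T} 2.7). Lemma \ref{invariant} is standard and imitates the balancing of Tor. The step which we have
not found in the literature is \ref{unit}.

For sketches, different rigidification theorems were proved in \cite{CH} and \cite{CS}. Theorem 5.1 of \cite{R} asserts, among other things, that
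for a normal sketch the Quillen equivalence follows once every homotopy model is weakly equivalent to a strict one. This implication does not hold
as stated, and the last section gives a counterexample. That section is independent of the others.

As in \cite{R}, $\cv$ is a symmetric monoidal model category with cofibrant unit $I$, locally finitely presentable as a closed category. It is
\textit{finitely combinatorial}, i.e., its generating cofibrations and trivial cofibrations have finitely presentable domains and codomains.
We also assume that these domains can be chosen cofibrant ($\cv$ is \textit{finitely tractable}), that $\cv$ is left proper, and that it satisfies
the monoid axiom. The last three conditions are automatic when all objects of $\cv$ are cofibrant. Each $[\cd,\cv]$ with $\cd$ small is then
a model $\cv$-category in the projective structure, and the words weak equivalence, fibration and cofibrant refer to this structure. We write
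$\{G,D\}$ and $G\ast D$ for weighted limits and colimits (see \cite{K1}). Throughout, $\Phi$ is a class of finitely presentable cofibrant weights.

\section{Homotopy invariant weights}

The following notions come from \cite{R} 3.2.

\begin{defi}\label{weights}
A weight $G:\cd^{\op}\to\cv$ is $\Phi$-\textit{flat} if $G\ast-:[\cd,\cv]\to\cv$ preserves $\Phi$-weighted limits. It is \textit{homotopy invariant}
if $\gamma\ast D$ is a weak equivalence whenever $\gamma:G_c\to G$ is a weak equivalence with $G_c$ cofibrant and $D:\cd\to\cv$ has cofibrant values.

We denote by $\Phi^\diamond$ the least class of weights which contains $\Phi$ and contains each cofibrant colimit $G\ast D$ where $G$ is
$\Phi$-flat and homotopy invariant and $D$ has values in $\Phi^\diamond$.
\end{defi}

\begin{rem}\label{brown}
If $D$ has cofibrant values, then $-\ast D$ is left Quillen, because its right adjoint $V\mapsto\cv(D-,V)$ preserves fibrations and trivial
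fibrations. Hence it preserves weak equivalences between cofibrant weights. Every $\gamma$ factors through a fixed trivial fibration onto $G$
with cofibrant domain, so homotopy invariance can be tested on any single $\gamma$.
\end{rem}

\begin{lemma}\label{invariant}
Let all objects of $\cv$ be cofibrant. Then a weight $G$ is homotopy invariant if and only if $G\ast-$ preserves weak equivalences.
\end{lemma}
\begin{proof}
We first recall why $G_c\ast-$ preserves weak equivalences when $G_c$ is cofibrant. If $f:D\to D'$ is an objectwise trivial cofibration and $V\to V'$
is a fibration in $\cv$, then
$$
\cv(D',V)\to\cv(D,V)\times_{\cv(D,V')}\cv(D',V')
$$
is a trivial fibration of weights. Since $G_c$ lifts against it, $G_c\ast f$ is a trivial cofibration. For a general weak equivalence $f$, factor
$(f,\id):D+D'\to D'$ as a cofibration followed by a weak equivalence $E\to D'$. Projective cofibrations are objectwise cofibrations here, so $D\to E$
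and $D'\to E$ are objectwise trivial cofibrations. By two-out-of-three, $G_c\ast f$ is a weak equivalence.

Now take $\gamma:G_c\to G$ as in \ref{weights} and a weak equivalence $f:D\to D'$. We have
$$
(G\ast f)(\gamma\ast D)=(\gamma\ast D')(G_c\ast f),
$$
where $G_c\ast f$ is a weak equivalence. If $G$ is homotopy invariant, it follows that $G\ast f$ is one. Conversely, let $G\ast-$ preserve weak
equivalences and, given $D'$, choose $f$ with $D$ cofibrant in $[\cd,\cv]$. Then $\gamma\ast D\cong D\ast\gamma$ is a weak equivalence by the first
paragraph, and hence so is $\gamma\ast D'$.
\end{proof}

\section{Homotopy limit theories}

A \textit{fibrant approximation} $\cv$-\textit{functor} is a $\cv$-functor $R:\cv\to\cv$ with fibrant values, equipped with a $\cv$-natural weak
equivalence $\rho:\Id\to R$. In this section and the next, we fix such an $R$ preserving $\Phi$-weighted limits.

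\begin{defi}\label{theory}
A $\Phi$-\textit{weighted homotopy limit theory} is a small $\cv$-category $\ct$ with $\Phi$-weighted limits. A $\cv$-functor $A:\ct\to\cv$ is
a \textit{model}, respectively a \textit{homotopy model}, if the comparison morphism
$$
t^A_{G,D}:A\{G,D\}\to\{G,AD\}
$$
is an isomorphism, respectively a weak equivalence, for all $G:\cd\to\cv$ in $\Phi$ and all $D:\cd\to\ct$.
\end{defi}

We fix such a theory $\ct$ and assume that its hom-objects are cofibrant. Models form a reflective full subcategory $\Mod(\ct)$ of $[\ct,\cv]$
(see \cite{K}). We write $U$ for the inclusion, $F$ for the reflector and $\eta:\Id\to UF$ for the unit. Representables are models, and models
are closed under $\Phi$-flat colimits because these commute with $\Phi$-weighted limits. Thus $UF$ preserves $\Phi$-flat colimits.

\begin{rem}\label{structures}
We recall the two model categories to be compared, which \cite{R} denotes by $\Mod(\ch(\ct))$ and $\cm_{\ch(\ct)}$.

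(1) In $\Mod(\ct)$, weak equivalences and fibrations are objectwise. This structure exists by Quillen's path object argument (see \cite{BM} 2.5
and 2.6): $U$ preserves filtered colimits, $A\mapsto RA$ is a fibrant replacement of models, and cotensoring with a cylinder for $I$ gives
path objects for fibrant models.

(2) $\cm_\ct$ is the enriched left Bousfield localization of $[\ct,\cv]$ at the morphisms $G\ast\ct(D,-)\to\ct(\{G,D\},-)$, $G\in\Phi$
(see \cite{B} 4.46). We call its weak equivalences \textit{local equivalences}. We only need that $\cm_\ct$ has the projective cofibrations,
that weak equivalences are local equivalences, and that its fibrant objects are the objectwise fibrant homotopy models. As in any left Bousfield
localization, the weak equivalences and the fibrations between its fibrant objects are the original, objectwise, ones (see \cite{H} 3.2.13 and 3.3.16).
\end{rem}

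\begin{lemma}\label{closed}
If $A\to B$ is a weak equivalence in $[\ct,\cv]$, then $A$ is a homotopy model if and only if $B$ is.
\end{lemma}
\begin{proof}
By the naturality of $t$, it suffices to show that $\{G,f\}$ is a weak equivalence when $G\in\Phi$ and $f$ is a weak equivalence. Since $G$
is cofibrant and $Rf$ is a weak equivalence between fibrant diagrams, $R\{G,f\}\cong\{G,Rf\}$ is a weak equivalence. The existence of $\rho$ implies
that $R$ reflects weak equivalences.
\end{proof}

\section{Rigidification}

Let $\cc$ be the full subcategory of $[\ct,\cv]$ consisting of the representables and of those weights $\ct\to\cv$ which belong to $\Phi$.
Its objects are finitely presentable, so we may treat it as small. Let $J:\cc\to[\ct,\cv]$ be the inclusion, $Y:\ct^{\op}\to\cc$ the Yoneda
embedding and $K=UFJ$. For $A:\ct\to\cv$ we define two weights on $\cc$,
$$
LA=[\ct,\cv](K-,A)\qquad\text{and}\qquad NA=[\ct,\cv](J-,A),
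$$
and we call $NA$ the \textit{nerve} of $A$. Precomposition with $\eta J:J\to K$ gives
$$
\tau_A:LA\to NA.
$$

Each $W$ in $\cc$ has a limit $X_W=\{W,\Id_\ct\}$ in $\ct$, where $X_W=X$ for $W=YX$. By the Yoneda lemma, precomposition with the limit cone
$W\to\ct(X_W,-)$ is the comparison morphism $AX_W\to\{W,A\}=[\ct,\cv](W,A)$. This is invertible when $A$ is a model, so the cone is the reflection
$\eta_W$. Therefore
\begin{equation}\label{values}
KW\cong\ct(X_W,-)\qquad\text{and}\qquad(\tau_A)_W\cong t^A_{W,\Id}.
\end{equation}
In particular, $(\tau_A)_W$ is invertible when $W$ is representable or $A$ is a model, and it is a weak equivalence when $A$ is a homotopy model.

\begin{propo}\label{unit}
Let $A$ be a cofibrant homotopy model whose nerve is $\Phi$-flat and homotopy invariant. Then $\eta_A$ is a weak equivalence in $[\ct,\cv]$.
\end{propo}
\begin{proof}
By (\ref{values}), $L$ preserves colimits. Since $YX$ is a model, $\tau$ gives $LYX\cong NYX=\cc(-,YX)$, naturally in $X$. Hence
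$LA\cong A\ast\cc(-,Y)$, that is, $L$ is the left Kan extension along $Y$. Its right adjoint, the restriction along $Y$, preserves trivial
fibrations, and so $LA$ is cofibrant. Consider the commutative square
$$
\xymatrix@C=5pc@R=3pc{
LA\ast J \ar[r]^{LA\ast\eta J} \ar[d]_{\tau_A\ast J} & LA\ast K \ar[d]^{\tau_A\ast K}\\
NA\ast J \ar[r]_{NA\ast\eta J} & NA\ast K
}
$$

The top morphism is isomorphic to $A\ast\eta JY$. It is invertible because representables are models.

For any weight $H$ on $\cc$ we have $(H\ast J)X\cong H\ast\cc(YX,-)\cong HYX$. Thus $NA\ast J\cong A$, and the left morphism has the invertible
components $(\tau_A)_{YX}$.

The bottom morphism is isomorphic to $\eta_{NA\ast J}\cong\eta_A$, because $NA$ is $\Phi$-flat and $UF$ preserves $\Phi$-flat colimits.

Consequently $\eta_A\cong\tau_A\ast K$, whose component at $X$ is $\tau_A\ast D$ for the diagram $DW=\ct(X_W,X)$. Now $D$ has cofibrant values
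and $\tau_A$ is a weak equivalence with cofibrant domain. Since $NA$ is homotopy invariant, $\tau_A\ast D$ is a weak equivalence.
\end{proof}

\begin{coro}\label{criterion}
Assume that each cofibrant object of $[\ct,\cv]$ is weakly equivalent to a cofibrant object whose nerve is $\Phi$-flat and homotopy invariant.
Then $F:\cm_\ct\rightleftarrows\Mod(\ct):U$ is a Quillen equivalence.
\end{coro}
\begin{proof}
By \ref{structures}, $U$ preserves trivial fibrations and fibrations between fibrant objects, which suffices for the adjunction to be Quillen
(see \cite{H} 8.5.4). Moreover, $U$ preserves all weak equivalences and reflects those between fibrant objects. For such a right Quillen functor,
Hovey's criterion (\cite{Ho} 1.3.16) says that we have a Quillen equivalence if $\eta_C$ is a local equivalence for every cofibrant $C$.

Take a trivial cofibration $C\to B$ in $\cm_\ct$ with $B$ fibrant. By assumption, $B$ is weakly equivalent to a cofibrant $A$ with a $\Phi$-flat
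and homotopy invariant nerve. As $B$ is fibrant, there is a weak equivalence $A\to B$. By \ref{closed} and \ref{unit}, $\eta_A$ is a weak equivalence.
The morphisms $C\to B\leftarrow A$ are local equivalences between cofibrant objects, so $UF$ sends them to weak equivalences. By two-out-of-three,
$\eta_B$ and then $\eta_C$ are local equivalences.
\end{proof}

We can now prove \cite{R} 3.3.

\begin{theo}\label{main}
Let $\cv$ be a finitely combinatorial monoidal model category in which every object is cofibrant. Let $\Phi$ be a class of finitely presentable
cofibrant weights such that $\Phi^\diamond$ meets the weak equivalence class of each cofibrant weight, and suppose that some fibrant approximation
$\cv$-functor preserves $\Phi$-weighted limits. Then $F:\cm_\ct\rightleftarrows\Mod(\ct):U$ is a Quillen equivalence for every $\Phi$-weighted
homotopy limit theory $\ct$.
\end{theo}
\begin{proof}
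By \ref{criterion} and \ref{invariant}, it suffices to show that $NA\ast-$ preserves $\Phi$-weighted limits and weak equivalences for each
$A:\ct\to\cv$ in $\Phi^\diamond$. If $A\in\Phi$, then $NA$ is representable and $NA\ast-$ is an evaluation functor. Let $A=G\ast D$, where
$G:\cd^{\op}\to\cv$ is $\Phi$-flat and homotopy invariant and the claim holds for all values of $D$. The functors $[\ct,\cv](W,-)=\{W,-\}$, $W\in\cc$,
preserve $\Phi$-flat colimits, so $NA\cong G\ast ND$. Hence $NA\ast-$ is the composite
$$
[\cc,\cv]\xrightarrow{\quad ND\ast-\quad}[\cd,\cv]\xrightarrow{\quad G\ast-\quad}\cv.
$$
Both factors preserve $\Phi$-weighted limits and weak equivalences, the first by the assumption on $D$ and the second by \ref{invariant}.
\end{proof}

In the variant \cite{R} 3.4, objects of $\cv$ need not be cofibrant.

\begin{theo}\label{finite}
Let $\cv$ be a finitely tractable, left proper monoidal model category which satisfies the monoid axiom and has a fibrant approximation $\cv$-functor
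preserving finite weighted limits. Let $\Phi$ consist of all finitely presentable cofibrant weights. Then $F:\cm_\ct\rightleftarrows\Mod(\ct):U$
is a Quillen equivalence for every $\Phi$-weighted homotopy limit theory $\ct$ with cofibrant hom-objects.
\end{theo}
\begin{proof}
Finitely presentable weights form the saturation of finite ones (see \cite{KS} 3.13), so $R$ preserves $\Phi$-weighted limits and we can use
\ref{criterion}. In a finitely combinatorial model category, each cofibrant object is a directed colimit of finitely presentable cofibrant objects
(\cite{MRV} 5.1). Thus a cofibrant $A$ in $[\ct,\cv]$ is a directed colimit of objects $W_i$ of $\cc$, and $NA\cong\colim\cc(-,W_i)$. This weight is
$\Phi$-flat because directed colimits commute with $\Phi$-weighted limits.

Choose a projectively cofibrant replacement $\gamma_i:H_i\to\cc(-,W_i)$ of this directed diagram. Then all $H_i$ and $\colim H_i$ are cofibrant
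weights. By \ref{brown}, each $\gamma_i\ast D$ is a weak equivalence when $D$ has cofibrant values. Weak equivalences in $\cv$ are closed under directed
colimits. Indeed, a directed diagram of them factors as a projective trivial cofibration followed by an objectwise trivial fibration, and the colimit
preserves both, the latter because $\cv$ is finitely combinatorial (cf. \cite{D} 7.3). Hence $\gamma=\colim\gamma_i$ and $\gamma\ast D$ are weak
equivalences, and $NA$ is homotopy invariant.
\end{proof}

\begin{rem}\label{formula}
In both theorems, every homotopy model is weakly equivalent to a cofibrant $A$ with a $\Phi$-flat and homotopy invariant nerve. By \ref{closed}
and the proof of \ref{unit}, it is then weakly equivalent to the strict model
$$
X\mapsto\int^{W\in\cc}\{W,A\}\otimes\ct(X_W,X).
$$
This weak form of rigidification is obtained without using $\cm_\ct$ at all.
\end{rem}

\section{Normal sketches}

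A \textit{normal finite weighted homotopy limit sketch} $\ch$ is a small $\cv$-category $\ct$ with a chosen set of limit cones whose weights are
finitely presentable and cofibrant. Models, homotopy models, $\Mod(\ch)$ and $\cm_\ch$ are defined as above, using only the chosen cones. We needed
all the limits $X_W$ to exist in (\ref{values}). Without them, the weak form of rigidification does not imply the strong one, contrary to
the implication (ii)$\Rightarrow$(i) of \cite{R} 5.1.

\begin{exam}\label{example}
Let $\cv$ consist of non-negatively graded chain complexes over a field $k$. It is finitely combinatorial and all its objects are cofibrant
and fibrant, so we can take $R=\Id$. Let $\Omega$ be the cotensor with $k[1]$. Thus $(\Omega M)_0$ consists of the $1$-cycles of $M$ and
$(\Omega M)_n=M_{n+1}$ for $n>0$. Put $\Lambda=k[\varepsilon]/(\varepsilon^2)$ and let $P$ be the exact complex of $\Lambda$-modules
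$k\to\Lambda\to k$ in degrees $2,1,0$. Then $H_2(P\otimes_\Lambda k)=k$.

Let $\ct$ have objects $u,v,w$ and non-zero hom-objects
\begin{gather*}
\ct(u,u)=\ct(v,v)=\Lambda,\qquad\ct(w,w)=k,\\
\ct(v,u)=\Lambda[1],\qquad\ct(v,w)=P,
\end{gather*}
with composition given by the module structures. The inclusion $k[1]\to\ct(v,u)$ induces $\ct(-,v)\cong\Omega\ct(-,u)$, so it is a limit cone.
Let $\ch$ be the normal sketch with this single cone. A $\cv$-functor $A=(A_u,A_v,A_w;t,a)$ consists of complexes of $\Lambda$-modules $A_u$ and $A_v$,
a complex $A_w$, a $\Lambda$-linear chain map $t:A_v\to\Omega A_u$ and a chain map $a:P\otimes_\Lambda A_v\to A_w$. It is a model if $t$ is invertible
and a homotopy model if $t$ is a quasi-isomorphism.

(1) \textit{Each homotopy model $A$ is weakly equivalent to the model}
$$
A^s=(A_u,\Omega A_u,A_w;\id,0).
$$
Take a free resolution $r:Q\to A_v$ over $\Lambda$. Then $E=P\otimes_\Lambda Q$ is acyclic. Put
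$$
A'=(A_u,Q,A_w\oplus E;\,tr,\,(0,\id)).
$$
There are weak equivalences $A'\to A$ and $A'\to A^s$, with components $\id$, $r$, $(\id,a(P\otimes r))$ and $\id$, $tr$, $(\id,0)$ respectively.

(2) \textit{The adjunction $F\dashv U$ is not a Quillen equivalence.} Let $M$ be the complex $\varepsilon:\Lambda\to\Lambda$ in degrees $1,0$,
so that $\Omega M=k$, and let $C=(M,0,0;0,0)$. Morphisms $C\to A$ are just $\Lambda$-linear chain maps $M\to A_u$. Hence $C$ is cofibrant and
$$
FC=(M,k,P\otimes_\Lambda k;\id,\id).
$$
The model $B=(0,0,P\otimes_\Lambda k;0,0)$ is a direct summand of $(UFC)^s$, so by (1) it is a retract of $UFC$ in $\Ho\cm_\ch$. All models are
fibrant, so a Quillen equivalence would give $C\cong UFC$ in $\Ho\cm_\ch$, making $B$ a retract of $C$ there. But the only morphism $C\to B$ is zero,
also in $\Ho\cm_\ch$, since $C$ is cofibrant and $B$ is fibrant. Thus $B\to0$ would be a local equivalence between fibrant objects, hence an objectwise
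quasi-isomorphism. This contradicts $H_2(B_w)=k$.
\end{exam}

\end{document}
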